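\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bF}{{\bm F}}
\newcommand{\bG}{{\bm G}}
\newcommand{\bX}{{\bm X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\pw}{\xrightarrow{pw}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
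\begin{document}

\title[A short derivation of the higher-order Boltzmann equation]
{A short derivation of the Boltzmann equation with higher-order collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ardenas, Pavlovi\'c and Warner derived a Boltzmann equation with collisions
of any finite order from a generalized Kac model, by means of an abstract
theorem on convergence of hierarchies. We show that this theorem follows
directly from the well-posedness of a single hierarchy whose unknowns are
weakly convergent sequences. No Duhamel expansion has to be estimated. We then
give short proofs of the convergence of the BBGKY hierarchy to the Boltzmann
hierarchy and of propagation of chaos, for the same initial data and the same
test functions as in the original work.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

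The purpose of this paper is to give a short, self-contained derivation of the
space homogeneous Boltzmann equation
\begin{equation}\label{boltzmann}
\partial_t f=Q(f):=\beta_1Q_1(f)+\beta_2Q_2(f,f)+\cdots+\beta_MQ_M(f,\ldots,f)
\end{equation}
from a stochastic system of $N$ particles. The unknown $f(t,\cdot)$ is a
probability density on the velocity space $\R^d$. The operator $Q_K$ describes
collisions among $K$ particles, and the weights $\beta_K\ge0$ add up to one.
The theorems we prove are due to E.~C\'ardenas, N.~Pavlovi\'c and W.~Warner
\cite[Theorems 2.1--2.3]{CPW}. Our contribution is the proof.

The binary case goes back to M.~Kac \cite{Kac} and H.~P.~McKean \cite{McKean},
who expanded the solution in a series and passed to the limit in each term. A
modern version is in \cite{CDW}, and early extensions by Ueno and Tanaka are
discussed in \cite[Section 1.3]{CPW}. Other proofs of propagation of chaos use
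nonlinear martingale problems \cite{Sznitman}, couplings of interaction graphs
\cite{GM}, stability estimates for the limiting flow \cite{MMW}, or equations
for correlation errors \cite{PPS}. Jump processes with interactions of higher
order were also studied by V.~N.~Kolokoltsov \cite{Kolokoltsov}.

The results of \cite{CPW} concern hierarchies with general initial data, which
need not be chaotic and converge only weakly. As in the hard sphere problem
\cite{GST}, their proof has two stages. A contraction argument first solves
each hierarchy. The solutions are then expanded by iterating Duhamel's formula,
and compared term by term. D.~Finkelshtein \cite{Finkelshtein} uses such a
comparison for an abstract theorem with norm convergent data. We show that, in
the setting of \cite{CPW}, the second stage can be omitted.

\subsection{Higher-order collisions}
For $1\le K\le M$, let $(\bbS_K,b_K)$ be a probability space of scattering
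angles, and let $(\omega,V)\mapsto T_K^\omega V$ be a measurable map from
$\bbS_K\times\R^{dK}$ to $\R^{dK}$. The assumptions of \cite{CPW} can be
phrased as follows.

\begin{hypothesis}
For every $V\in\R^{dK}$ and every permutation $\sigma$ of the $K$ velocities:
\begin{enumerate}[label=\textnormal{\textbf{(H\arabic*)}}]
\item each $T_K^\omega$ is a linear isometry;
\item $(T_K^\omega)^{-1}V$ and $T_K^\omega V$ have the same law under $b_K$;
\item $\sigma T_K^\omega\sigma^{-1}V$ and $T_K^\omega V$ have the same law
under $b_K$.
\end{enumerate}
\end{hypothesis}

We shall not need \textbf{(H2)}. With $V=(v_1,\ldots,v_K)$, the collision
operators are
\begin{equation}\label{QK}
Q_K(f,\ldots,f)(v_1)=K\int_{\bbS_K\times\R^{d(K-1)}}
\big(f^{\otimes K}(T_K^\omega V)-f^{\otimes K}(V)\big)
\dd b_K(\omega)\dd v_2\cdots\dd v_K .
\end{equation}

\subsection{The generalized Kac model}\label{sec model}
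Write $[n]=\{1,\ldots,n\}$. For distinct labels $i_1,\ldots,i_K\in[n]$, let
$T^\omega_{i_1\cdots i_K}$ be the map of $\R^{dn}$ that applies $T_K^\omega$ to
$(v_{i_1},\ldots,v_{i_K})$ and fixes the other velocities. Set
\[
P_{i_1\cdots i_K}\,g=\int_{\bbS_K}g\circ T^\omega_{i_1\cdots i_K}\dd b_K(\omega),
\qquad g\in L^1(\R^{dn}).
\]
By \textbf{(H1)}, $T_K^\omega$ preserves Lebesgue measure, so this operator has
norm at most one. Reordering the labels conjugates $T_K^\omega$ by a
permutation. By \textbf{(H3)} this does not change $P_{i_1\cdots i_K}\,g$ for
$g\in C_c$, hence by density for any $g\in L^1$. We may therefore write $P_I$,
where $I=\{i_1,\ldots,i_K\}$, and put $\Omega_I=P_I-\id$. Fubini's theorem and
a change of variables give the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $P_I$ preserves positivity and integrals. In particular
$\|\Omega_I\|\le2$.
\item The integral of $\Omega_Ig$ over $(v_i)_{i\in I}$ is zero. The other
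variables enter $\Omega_I$ only as parameters, so integration over them
commutes with $\Omega_I$.
\item Relabelling the particles by a permutation $\sigma$ turns $\Omega_I$ into
$\Omega_{\sigma(I)}$.
\end{enumerate}
For $N\ge M$, the \emph{Master equation} of \cite{CPW} is
\begin{equation}\label{master}
\partial_tf_N=\Omega f_N,\qquad
\Omega=\sum_{I\subset[N],\ 1\le|I|\le M}r_{|I|}\,\Omega_I,\qquad
r_K=\frac{N\beta_K}{\binom NK},
\end{equation}
where we have grouped the $K!$ orderings of each set of $K$ labels.

\subsection{The proof in a nutshell}
A hierarchy is a linear system for unknowns $f^{(s)}$ in Banach spaces
$X^{(s)}$, $s\in\N$. It is well posed for a short time if its operators have
norm $O(s)$, \emph{whatever the Banach spaces are}. Given one hierarchy for each
$N$, we treat the whole sequence $(f_N^{(s)})_N$ as one unknown, and look for it
in the Banach space of weakly convergent sequences in $X^{(s)}$. The hypotheses
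of the convergence theorem say that the data lie in these spaces and that the
operators act on them. Hence the solution lies in them too, and this is the
desired convergence.

Three comments place this argument among earlier work.
\begin{enumerate}
\item \emph{What is borrowed?} Passing to a space of convergent sequences is
the device by which J.~Kisy\'nski \cite{Kisynski} deduced the Trotter--Kato
theorem from the Hille--Yosida theorem. We adapt it to weak convergence, and we
know of no earlier use of it for kinetic hierarchies. The contraction estimate,
which we prove in Section \ref{sec wp}, is that of \cite[Section 7.1]{CPW}. It
is of Cauchy--Kovalevskaya type, as in \cite{Ukai} and \cite[Chapter 5]{GST}.
The calculation of the marginals is the one in \cite[Section 6]{CPW}, shortened
by working with sets of labels. Deducing chaos from uniqueness for the limiting
hierarchy is classical.

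\item \emph{What becomes unnecessary?} In addition to the contraction estimate,
the proof in \cite[Section 5]{CPW} needs bounds on all powers of the operators,
convergence of each power, an estimate of the iterated remainder, and a double
limit. None of these is needed here. We also need no separate global theory for
\eqref{boltzmann}, because its solution inherits positivity and mass from the
particles. No compactness, coupling or stochastic process is used in their
place.

\item \emph{What is not obtained?} Like \cite{CPW}, and unlike
\cite{GM,MMW,PPS}, we give no rate of convergence.
\end{enumerate}

\noindent\emph{Organization of the paper.}
Section \ref{sec results} states the three theorems, and Section
\ref{sec applications} notes two further models that the proof covers. Theorem
\ref{thm abstract} is proved in Section \ref{sec abstract}, and Theorems
\ref{thm bbgky} and \ref{thm chaos} in Section \ref{sec kac}. Section
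\ref{sec wp} contains the contraction estimate.

\section{Main results}\label{sec results}

\subsection{The functional framework}
Put $m=M-1$. Let $(X^{(s)})_{s\in\N}$ be Banach spaces, and let $X$ be the set
of all sequences $F=(f^{(s)})_{s\in\N}$ with $f^{(s)}\in X^{(s)}$. Initial data
belong to
\[
X_0=\big\{F\in X:\ \|F\|_0:=\sup\nolimits_s\|f^{(s)}\|<\infty\big\}.
\]
For $T>0$, let $\bX_T$ be the Banach space of sequences $\bF=(f^{(s)})_{s\in\N}$
with $f^{(s)}\in C([0,T];X^{(s)})$ and
\[
\|\bF\|_T:=\sup_{s\in\N}\ \sup_{0\le t\le T}e^{-st/T}\|f^{(s)}(t)\|<\infty .
\]
A \emph{hierarchy} $\sC$ is a family of bounded linear operators
$\sC_{s,s+k}:X^{(s+k)}\to X^{(s)}$, where $s\in\N$ and $0\le k\le m$. It acts
on $X$ by $(\sC F)^{(s)}=\sum_{k=0}^m\sC_{s,s+k}f^{(s+k)}$.

\begin{definition}
A \emph{mild solution} of $\sC$ with datum $F_0\in X_0$ is an element
$\bF\in\bX_T$ such that, in each component,
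\begin{equation}\label{mild}
\bF(t)=F_0+\int_0^t\sC\bF(\tau)\dd\tau,\qquad 0\le t\le T .
\end{equation}
\end{definition}

The definition in \cite{CPW} does not ask for continuity in time. It is
equivalent to ours, since each component of the integrand is bounded.

\begin{condition}\label{cond}
There are constants $R_0,\ldots,R_m$ with $\|\sC_{s,s+k}\|\le R_k\,s$ for all
$s$ and $k$.
\end{condition}

\begin{proposition}\label{prop wp}
Let $\sC$ be a hierarchy over any family of Banach spaces. If Condition
\ref{cond} holds and $T\sum_kR_ke^k<1$, then $\sC$ has exactly one mild solution
for each datum in $X_0$.
\end{proposition}

\subsection{Convergence of hierarchies}
\begin{definition}
We write $F_N\pw F$ if $f_N^{(s)}\to f^{(s)}$ weakly in $X^{(s)}$ for every $s$.
We say that $\bF_N$ \emph{converges in observables} to $\bF$ if
\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}
\big|\langle f_N^{(s)}(t)-f^{(s)}(t),\varphi\rangle\big|=0
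\qquad\text{for all }s\in\N,\ \varphi\in(X^{(s)})^* .
\]
\end{definition}

\begin{theorem}[Convergence of hierarchies]\label{thm abstract}
Let the hierarchies $\sC^N$, $N\ge M$, satisfy Condition \ref{cond} with common
constants $R_k$, and let $\sC^\infty$ satisfy it with constants $\rho_k$. Let
\[
T<T_*:=\min\Big\{\big(\textstyle\sum_kR_ke^k\big)^{-1},\
\big(\textstyle\sum_k\rho_ke^k\big)^{-1}\Big\},
\]
and let $\bF_N$ and $\bF$ be the mild solutions of $\sC^N$ and $\sC^\infty$ with
data $F_{N,0},F_0\in X_0$. Suppose that
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item $F_{N,0}\pw F_0$;
\item $\sup_N\|F_{N,0}\|_0<\infty$;
\item $\sC^NH_N\pw\sC^\infty H$ whenever $H_N\pw H$ in $X$.
\end{enumerate}
Then $\bF_N$ converges in observables to $\bF$.
\end{theorem}

\begin{remark}
In \cite{CPW} the time is restricted to $T<T_*/m$, so that the Duhamel
remainder tends to zero. Our interval is $m$ times as long. If $m=0$, no
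restriction on $T$ is needed: the hierarchy decouples into linear equations with
bounded operators, and their global well-posedness replaces Proposition
\ref{prop wp} in the proof.
\end{remark}

\subsection{BBGKY and Boltzmann hierarchies}
Now let $X^{(s)}=L^1_\sym(\R^{ds})$, the integrable functions that are symmetric
in $v_1,\ldots,v_s$. Weak convergence in this space is convergence against all
test functions in $L^\infty(\R^{ds})$. Let $\Tr_s$ denote integration over all
velocities with label greater than $s$. For $k\ge0$ and $1\le n\le M-k$, define
\begin{equation}\label{B}
B_{s,k,n}=\sum_{A\subset[s],\ |A|=n}\Tr_s\,\Omega_{A\cup\{s+1,\ldots,s+k\}} .
\end{equation}
This operator describes collisions of $n$ of the first $s$ particles with $k$
others, and it does not depend on $N$. By (P3) it maps $X^{(s+k)}$ to $X^{(s)}$,
and by (P1) its norm is at most $2\binom sn$. The \emph{BBGKY hierarchy}
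$\cC^N$ and the \emph{Boltzmann hierarchy} $\cC^\infty$ of \cite{CPW} are
\begin{equation}\label{operators}
\cC^N_{s,s+k}=\sum_{n=1}^{M-k}r_{k+n}\binom{N-s}{k}B_{s,k,n},
\qquad
\cC^\infty_{s,s+k}=(k+1)\beta_{k+1}B_{s,k,1},
\end{equation}
with the convention that $\cC^N_{s,s+k}=0$ if $s+k>N$.

\begin{theorem}[From BBGKY to Boltzmann]\label{thm bbgky}
The hierarchies $\cC^N$, $N\ge M$, and $\cC^\infty$ satisfy Condition
\ref{cond} with the respective constants
\begin{equation}\label{constants}
R_k=2\sum_{K=k+1}^M\frac{K\beta_K}{K-k},\qquad \rho_k=2(k+1)\beta_{k+1}.
\end{equation}
Let $T<T_*$, and let $\bF_N$ and $\bF$ be their mild solutions with data
$F_{N,0},F_0\in X_0$. If $F_{N,0}\pw F_0$ and $\sup_N\|F_{N,0}\|_0<\infty$, then
$\bF_N$ converges in observables to $\bF$.
\end{theorem}

Since $K/(K-k)\le\binom Kk$ and $\rho_k\le R_k$, these constants are at most
those of \cite[Lemma 6.4]{CPW}. The time interval of \cite{CPW} is therefore
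covered.

\subsection{The Boltzmann equation}
The \emph{marginals} of $f_N\in L^1_\sym(\R^{dN})$ are $f_N^{(s)}=\Tr_sf_N$ for
$s\le N$, and $f_N^{(s)}=0$ for $s>N$.

\begin{theorem}[Propagation of chaos]\label{thm chaos}
Let $f_{N,0}\in L^1_\sym(\R^{dN})$ be probability densities. Suppose that, for
some $f_0\in L^1(\R^d)$ and every $s$, the marginals $f_{N,0}^{(s)}$ converge
weakly to $f_0^{\otimes s}$. Let $f_N$ solve \eqref{master} with datum
$f_{N,0}$. Then \eqref{boltzmann} has a unique solution
$f\in C^1([0,\infty);L^1(\R^d))$ with datum $f_0$, each $f(t)$ is a probability
density, and
\[
\lim_{N\to\infty}\langle f_N^{(s)}(t),\varphi\rangle
=\langle f(t)^{\otimes s},\varphi\rangle
\qquad\text{for all }s\in\N,\ \varphi\in L^\infty(\R^{ds}),
\]
uniformly for $t$ in bounded subsets of $[0,\infty)$.
\end{theorem}

\section{Applications}\label{sec applications}

The theorems apply to the examples in \cite[Section 3.1]{CPW}, which include
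Kac's original model. Moreover, the proofs use the collisions only through
(P1)--(P3) and the following form of \eqref{QK}:
\begin{equation}\label{Q trace}
Q_K(f,\ldots,f)=K\Tr_1\Omega_{[K]}f^{\otimes K}.
\end{equation}
This gives an extension, which is not needed in the later sections. Assume only
that each $T_K^\omega$ is linear and invertible. A collision then acts on
densities by
\[
P_{i_1\cdots i_K}\,g=\int_{\bbS_K}|\det T_K^\omega|^{-1}\,
g\circ(T^\omega_{i_1\cdots i_K})^{-1}\dd b_K(\omega).
\]
Let $P_I$ be the average of these operators over the orderings of $I$. A change
of variables gives (P1) and (P2), and the averaging gives (P3). Hence Theorems
\ref{thm bbgky} and \ref{thm chaos} hold with $Q_K$ defined by \eqref{Q trace}.
The label $1$ occupies each position in $(K-1)!$ orderings, so
$Q_K(f,\ldots,f)$ is the sum of the $K$ one-particle marginals of
$P_{1\cdots K}f^{\otimes K}-f^{\otimes K}$.

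This covers the two models for which such results are anticipated in
\cite[Section 3.2]{CPW}: the invertible case of the Bobylev--Cercignani--Gamba
model \cite{BCG}, and the non-symmetric ternary collisions of \cite{AP}.

\section{Proof of Theorem \ref{thm abstract}}\label{sec abstract}

For a Banach space $E$, let $c_w(E)$ be the space of bounded, weakly convergent
sequences $x=(x_N)_{N\ge M}$ in $E$, with norm $\|x\|=\sup_N\|x_N\|$. Write
$x_\infty$ for the weak limit of $x$. The evaluation $x\mapsto x_N$ is linear and
has norm at most one for every $N$, including $N=\infty$.

\begin{lemma}
The space $c_w(E)$ is a Banach space.
\end{lemma}

\begin{proof}
A Cauchy sequence $(x^j)$ in $c_w(E)$ converges uniformly to a bounded sequence
$x$. The limits $x^j_\infty$ are Cauchy in $E$, so they converge to some $z$. If
$\varphi\in E^*$ and $\|\varphi\|\le1$, then
\[
\limsup_{N\to\infty}|\langle x_N-z,\varphi\rangle|
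\le\|x-x^j\|+\|x^j_\infty-z\| .
\]
Letting $j\to\infty$ shows that $x\in c_w(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm abstract}]
Let $Y^{(s)}=c_w(X^{(s)})$. For $x\in Y^{(s+k)}$, define
\begin{equation}\label{lift}
(\sD_{s,s+k}\,x)_N=\sC^N_{s,s+k}\,x_N .
\end{equation}
Apply (A3) to the $H_N$ whose $(s+k)$-th component is $x_N$ and whose other
components vanish. It says that $\sD_{s,s+k}\,x$ belongs to $Y^{(s)}$, and that
\eqref{lift} also holds for $N=\infty$. Moreover $\|\sD_{s,s+k}\|\le R_ks$. Thus
$\sD$ is a hierarchy over the spaces $Y^{(s)}$ that satisfies Condition
\ref{cond}. By (A1) and (A2), the sequences $g_0^{(s)}=(f_{N,0}^{(s)})_N$ form
a datum in $Y_0$. Let $\bG=(g^{(s)})_{s\in\N}$ be the mild solution of $\sD$
with this datum, given by Proposition \ref{prop wp}.

Evaluate the equation \eqref{mild} for $\bG$ at an index $N\le\infty$.
Evaluation commutes with the integral and does not increase norms. By
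\eqref{lift}, the result is a mild solution of $\sC^N$, with datum $F_{N,0}$ if
$N<\infty$ and $F_0$ if $N=\infty$. Uniqueness in Proposition \ref{prop wp}
gives
\[
g^{(s)}(t)_N=f_N^{(s)}(t),\qquad g^{(s)}(t)_\infty=f^{(s)}(t).
\]
In other words, $f_N^{(s)}(t)\to f^{(s)}(t)$ weakly for every $t\in[0,T]$.
Finally, $g^{(s)}$ is continuous in the norm of $Y^{(s)}$, so the functions
$t\mapsto\langle f_N^{(s)}(t),\varphi\rangle$ are equicontinuous. Their
convergence on $[0,T]$ is therefore uniform.
\end{proof}

\begin{remark}
Assumption (A3) is exactly what makes $\sD$ act on the spaces $Y^{(s)}$ with
limit $\sC^\infty$. Convergence in the weak operator topology would not
suffice; see \cite[Example 2.1]{ES}.
\end{remark}

\section{Proof of Theorems \ref{thm bbgky} and \ref{thm chaos}}\label{sec kac}

\subsection{Calculation of the marginals}
\begin{lemma}\label{lem marginals}
Let $f_N$ solve \eqref{master}, with a symmetric probability density as datum.
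Then $f_N(t)$ is a symmetric probability density for all $t\ge0$, and its
marginals form a mild solution of $\cC^N$ for every $T>0$.
\end{lemma}

\begin{proof}
Since $\sum_Ir_{|I|}=N$, we have
$e^{t\Omega}=e^{-Nt}\exp(t\sum_Ir_{|I|}P_I)$. This operator preserves positivity
and integrals by (P1), and symmetry by (P3). In particular the marginals have
norm at most one, so they form an element of $\bX_T$.

For $s>N$ the $s$-th equation reads $0=0$. For $s\le N$, apply $\Tr_s$ to
\eqref{master}. The sets $I$ disjoint from $[s]$ contribute zero by (P2). For any
other $I$, put $A=I\cap[s]$ and $k=|I\setminus[s]|$. Relabel the integrated
velocities so that $I\setminus[s]$ becomes $\{s+1,\ldots,s+k\}$. The symmetry of
$f_N$, together with (P3) and (P2), gives
\[
\Tr_s\Omega_If_N=\Tr_s\Omega_{A\cup\{s+1,\ldots,s+k\}}f_N^{(s+k)} .
\]
Each pair $(A,k)$ arises from $\binom{N-s}{k}$ sets $I$. Summing over $I$ and
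using \eqref{B} and \eqref{operators}, we obtain
$\partial_tf_N^{(s)}=\sum_k\cC^N_{s,s+k}f_N^{(s+k)}$.
\end{proof}

\subsection{Convergence of operators}
\begin{proof}[Proof of Theorem \ref{thm bbgky}]
Let $s+k\le N$ and $K=k+n$. The $n$-th term of $\cC^N_{s,s+k}$ has norm at most
\[
2r_K\binom sn\binom{N-s}{k}
=\frac{2s}{n}\,r_K\binom{s-1}{n-1}\binom{N-s}{k}
\le\frac{2s}{n}\,r_K\binom{N-1}{K-1}
=\frac{2sK\beta_K}{K-k}.
\]
The inequality holds because $\binom{s-1}{n-1}\binom{N-s}{k}$ counts some of the
$(K-1)$-element subsets of an $(N-1)$-element set. Summing over $n$ gives $R_k$,
and $\|B_{s,k,1}\|\le2s$ gives $\rho_k$.

For fixed $s$, $k$ and $n$, the coefficients in \eqref{operators} satisfy
\[
r_{k+n}\binom{N-s}{k}=\beta_{k+n}\frac{(k+n)!}{k!}\,N^{1-n}\,(1+o(1))
\qquad\text{as }N\to\infty .
\]
The limit is $(k+1)\beta_{k+1}$ if $n=1$, and zero otherwise. Hence
$\cC^N_{s,s+k}\to\cC^\infty_{s,s+k}$ in operator norm. If $h_N\to h$ weakly, then
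$(h_N)$ is bounded, and so
\[
\cC^N_{s,s+k}h_N=(\cC^N_{s,s+k}-\cC^\infty_{s,s+k})h_N+\cC^\infty_{s,s+k}h_N
\longrightarrow\cC^\infty_{s,s+k}h\quad\text{weakly}.
\]
This proves (A3), and Theorem \ref{thm abstract} applies.
\end{proof}

\subsection{Propagation of chaos}
\begin{proof}[Proof of Theorem \ref{thm chaos}]
A weak $L^1$ limit of probability densities is a probability density, as one
sees by testing against indicator functions. This applies to $f_0$.

By \eqref{Q trace}, each $Q_K$ comes from a bounded $K$-linear map on
$L^1(\R^d)$. Let $L\ge1$ bound both $\|Q\|$ and the Lipschitz constant of $Q$ on
the ball of radius $2$. Fix $T<\min\{T_*,1/L\}$; this choice does not depend on
the data. The Picard--Lindel\"of theorem gives a solution $f$ of
\eqref{boltzmann} on $[0,T]$ with
\[
\|f(t)\|_{L^1}\le1+Lt\le e^{t/T}.
\]
Thus $(f^{\otimes s})_{s\in\N}\in\bX_T$. By \eqref{operators}, (P2),
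\eqref{Q trace} and the product rule,
\[
\sum_{k=0}^m\cC^\infty_{s,s+k}f^{\otimes(s+k)}
=\sum_{i=1}^sf^{\otimes(i-1)}\otimes Q(f)\otimes f^{\otimes(s-i)}
=\partial_tf^{\otimes s},
\]
so $(f^{\otimes s})_{s\in\N}$ is a mild solution of $\cC^\infty$. By Lemma
\ref{lem marginals}, the marginals of $f_N$ form a mild solution of $\cC^N$,
whose datum has norm one. Theorem \ref{thm bbgky} now gives the asserted
convergence, uniformly on $[0,T]$.

In particular, $f(t)$ is a probability density for $t\le T$, and $f_N(T)$ and
$f(T)$ again satisfy the hypotheses of the theorem. Repeating the argument on
$[T,2T]$, $[2T,3T]$, and so on, extends both the solution and the convergence to
all $t\ge0$. The solution is unique because $Q$ is Lipschitz on bounded sets.
\end{proof}

\section{Well-posedness}\label{sec wp}

\begin{proof}[Proof of Proposition \ref{prop wp}]
Put $\theta=T\sum_kR_ke^k<1$. For $\bF\in\bX_T$ and $0\le t\le T$, Condition
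\ref{cond} gives
\[
\Big\|\int_0^t(\sC\bF(\tau))^{(s)}\dd\tau\Big\|
\le\|\bF\|_T\sum_{k=0}^mR_ke^k\int_0^ts\,e^{s\tau/T}\dd\tau
\le\theta\,e^{st/T}\,\|\bF\|_T .
\]
The constant path $F_0$ belongs to $\bX_T$. The right-hand side of \eqref{mild}
is therefore an affine contraction of $\bX_T$ with ratio at most $\theta$, and
it has exactly one fixed point.
\end{proof}

\end{document}
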